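\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem*{remark}{Remark}}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Four}{\mathcal F}

\begin{document}

\title{A short proof that twisted Property RD fails for non-Kac
  orthogonal free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brannan, Vergnioux and Youn showed that the twisted Property RD of
  Bhowmick, Voigt and Zacharias, together with a one-parameter family of
  variants, fails for each orthogonal free quantum group that is neither of
  Kac type nor amenable. We give a short proof of the full form of their
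  theorem. It compares one matrix coefficient with its adjoint and then uses
  the inequality $\cosh\alpha\cosh\gamma<\cosh(\alpha+\gamma)$ for
  $\alpha,\gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group has Property RD when, on elements of length $k$, the norm of
its reduced $C^*$-algebra exceeds the $\ell^2$-norm by at most a polynomial
factor in $k$. Haagerup discovered this phenomenon for free groups
\cite{Ha78}. Vergnioux carried the notion over to discrete quantum groups
\cite{Ve07}, where it holds for the free quantum groups of Kac type but never
outside the Kac case. To remove this restriction, Bhowmick, Voigt and
Zacharias \cite{BVZ15} twisted the $\ell^2$-norm by the modular element. Their
property holds for the duals of $q$-deformed compact semisimple Lie groups, in
particular for the dual of $SU_q(2)$.

The twist does not help for the non-Kac quantum groups $O_F^+$ of rank
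$N\geq3$, that is, those with non-amenable dual. Brannan, Vergnioux and Youn
proved in \cite[Theorem~3.3]{BVY21} that in this case even a weak form
$RD_D^0$ of the property fails, for every twist $D=D(s)$ in a family indexed by
$s\in\mathbb R$. The twist of \cite{BVZ15} is $D(1)$. Their argument first
translates Property RD into inequalities for intertwiners
\cite[Lemma~2.2]{BVY21}. It then characterizes $RD_D^0$ by solving two
successive matrix optimization problems \cite[Proposition~3.2]{BVY21}. Finally
it compares the growth rates of the classical and quantum dimensions, through a
term-by-term bound on the square of a sum of eigenvalues. For later work on
Haagerup inequalities in the non-Kac setting, see \cite{Yo22,Yo25}.

\bigskip

This note gives a shorter proof of that theorem (Theorem~\ref{thm}). For $s=1$
the argument runs as follows. Let $n_k$, $d_k$ and $Q_k$ be the dimension, the
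quantum dimension and the modular matrix of the $k$-th irreducible
representation. All its coefficients have twisted norm $n_k^{-1/2}$, while by
Schur orthogonality one of them satisfies
$\|x\|^2\geq h(xx^*)=\|Q_k\|/d_k$. Twisted RD would therefore bound
$n_k\|Q_k\|/d_k$ by a polynomial. But if $N=2\cosh\alpha$, $d_1=2\cosh\beta$
and $\|Q_1\|=e^\gamma$, this ratio is at least $e^{k(\alpha+\gamma-\beta)}$,
and
\[
  \cosh\beta\leq\cosh\alpha\cosh\gamma<\cosh(\alpha+\gamma).
\]
The same test handles every $s$. It also handles $RD_D^0$, which turns out to
be just a polynomial bound on the map $x\mapsto x^*$
(Lemma~\ref{lem:adjoint}). We need no convolution product, no matrix
optimization and no asymptotic analysis.

The role of the ratio $n_k\|Q_k\|/d_k$ and its exponential growth are due to
\cite{BVY21}. Comparing an extremal coefficient with its adjoint is not a new
idea either: it is used in \cite[Proposition~4.1]{BVY21} to bound the time to
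ultracontractivity from below. Khosravi and Youn \cite[Section~3.2]{KY26} use
Schur orthogonality in a similar way, and bound the squared norm of the
contragredient representation from below by the same ratio. Our contribution
is to apply this test directly to $RD_D^0$, and to obtain the growth of the
ratio from the inequality displayed above (Lemma~\ref{lem:growth}).

Section~\ref{sec:prelim} fixes notation and lists the standard facts we use.
The proof is in Section~\ref{sec:proof}. It relies on no result of
\cite{BVY21}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups}

The facts in this subsection can be found in \cite{Wo98} and
\cite[Chapter~1]{NT13}; our conventions are those of \cite{BVY21}. Let $\G$ be
a compact quantum group with Haar state $h$. We write $\|x\|$ for the norm of
the reduced algebra $C_r(\G)$, and $\|x\|_2$ for the norm given by the inner
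product $\langle x,y\rangle=h(x^*y)$.

Let $v\in B(H_v)\otimes C_r(\G)$ be a finite-dimensional unitary
representation. Then $(\id\otimes h)(v)$ is the orthogonal projection onto the
invariant vectors of $v$. The modular matrix $Q_v\in B(H_v)$ is positive and
invertible, and the quantum dimension is $d_v=\Tr Q_v=\Tr Q_v^{-1}$. Since
$Q_v+Q_v^{-1}\geq2$, we have $d_v\geq n_v:=\dim H_v$. Every intertwiner
$T:v\to w$ satisfies $TQ_v=Q_wT$. The tensor product
$v\boxtimes w=v_{13}w_{23}$ has modular matrix $Q_v\otimes Q_w$, and
$Q_{\bar v}$ has the same spectrum as $Q_v^{-1}$. One calls $\G$ of
\emph{Kac type} when all $Q_v$ are identity matrices, or equivalently when $h$
is a trace.

Suppose that $v$ is irreducible. We always use an orthonormal basis with
$Q_ve_i=q_ie_i$, and write $v=\sum e_ie_j^*\otimes v_{ij}$. The Schur
orthogonality relations give
\begin{equation}\label{eq:schur}
  \|v_{ij}\|_2^2=\frac1{d_vq_i},\qquad \|v_{ij}^*\|_2^2=\frac{q_j}{d_v}.
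\end{equation}
The Fourier transform
\begin{equation}\label{eq:fourier}
  \Four(a)=d_v(\Tr\otimes\id)\bigl(v(aQ_v\otimes1)\bigr)
  =d_v\sum_{i,j}(aQ_v)_{ji}\,v_{ij}
\end{equation}
maps $B(H_v)$ bijectively onto the span of the $v_{ij}$. Plancherel's formula
reads $\|\Four(a)\|_2=\sqrt{d_v}\,\|a\|_\HS$, where
$\|a\|_\HS^2=\Tr(Q_va^*a)$.

\subsection{The free orthogonal quantum groups}

Let $N\geq2$ and let $F\in GL_N(\mathbb C)$ satisfy $F\bar F=\pm1$. The algebra
$C(O_F^+)$ is universally generated by the entries of an $N\times N$ unitary
$u$ subject to $u=Fu^cF^{-1}$, where $u^c=(u_{ij}^*)$. By Banica's theorem
\cite{Ba96}, the irreducible representations of $O_F^+$ form a sequence
$(u^k)_{k\in\N_0}$ of self-conjugate representations, with $u^0=1$, $u^1=u$ and
\begin{equation}\label{eq:fusion}
  u^1\boxtimes u^k\simeq u^{k-1}\oplus u^{k+1}\qquad(k\geq1).
\end{equation}
We index the data of $u^k$ by $k$, and denote by $V_k$ the span of its
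coefficients, that is, the space of elements of length $k$. By self-conjugacy
$V_k^*=V_k$, and the invariant vectors of $u^k\boxtimes u^k$ form a line. We
fix a vector $t_k$ on this line with $\|t_k\|^2=d_k$. It satisfies
$(Q_k\otimes Q_k)t_k=t_k$.

Two familiar formulas follow from \eqref{eq:fusion} by induction. Both $(n_k)$
and $(d_k)$ solve $x_{k+1}=x_1x_k-x_{k-1}$ with $x_0=1$. So if $N=2\cosh\alpha$
and $d_1=2\cosh\beta$, with $0\leq\alpha\leq\beta$, then
\begin{equation}\label{eq:dim}
  n_k=e^{k\alpha}\sum_{j=0}^ke^{-2j\alpha},\qquad
  d_k=e^{k\beta}\sum_{j=0}^ke^{-2j\beta}.
\end{equation}
Next, $Q_1\otimes Q_k\simeq Q_{k-1}\oplus Q_{k+1}$, and the spectrum of $Q_k$
is invariant under inversion. Hence
\begin{equation}\label{eq:norm}
  \|Q_k\|=\|Q_k^{-1}\|=\|Q_1\|^k .
\end{equation}
In particular $O_F^+$ is of Kac type exactly when $\|Q_1\|=1$.

\subsection{Twisted versions of Property RD}

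A \emph{multiplier} is a sequence $D=(D_k)$ with $D_k\in B(H_k)$. For
$x=\Four(a)\in V_k$ we put
\[
  \|x\|_{2,D}=\|\Four(aD_k)\|_2=\sqrt{d_k}\,\|aD_k\|_\HS .
\]
We now recall the two properties defined in
\cite[Definitions~2.1 and~3.1]{BVY21}.

\begin{definition}
  The dual of $O_F^+$ has Property $RD_D$ if, for some polynomial $P$,
  \[
    \|x\|\leq P(k)\|x\|_{2,D}\qquad(k\in\N_0,\ x\in V_k).
  \]
  It has Property $RD_D^0$ if, for some polynomial $P$,
  \begin{equation}\label{eq:RD0}
    |t_k^*(a\otimes b)t_k|\leq P(k)\,\|aD_k\|_\HS\|b\|_\HS
    \qquad(k\in\N_0,\ a,b\in B(H_k)).
  \end{equation}
\end{definition}

The multipliers of interest are $D(s)_k=(d_k/n_k)^{|s|/2}Q_k^{s/2}$, for
$s\in\mathbb R$. Property $RD_{D(0)}$ is the one of \cite{Ve07}, and
$RD_{D(1)}$ is the one of \cite{BVZ15}.

\section{Failure of Property $RD_{D(s)}$ for $\widehat{O_F^+}$}
\label{sec:proof}

We begin by reading \eqref{eq:RD0} in terms of the Haar state.

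\begin{lemma}\label{lem:adjoint}
  Property $RD_D^0$ holds with the polynomial $P$ if and only if
  \[
    \|x^*\|_2\leq P(k)\|x\|_{2,D}\qquad(k\in\N_0,\ x\in V_k).
  \]
  In particular $RD_D$ implies $RD_D^0$, since $\|x^*\|_2\leq\|x\|$.
\end{lemma}

\begin{proof}
  Let $x=\Four(a)$ and $y=\Four(b)$ lie in $V_k$. Since
  $(\id\otimes h)(u^k\boxtimes u^k)=d_k^{-1}t_kt_k^*$, formula
  \eqref{eq:fourier} gives
  \[
    \langle x^*,y\rangle=h(xy)=d_k\,t_k^*(aQ_k\otimes bQ_k)t_k
    =d_k\,t_k^*(a\otimes b)t_k .
  \]
  So \eqref{eq:RD0}, multiplied by $d_k$, says that
  $|\langle x^*,y\rangle|\leq P(k)\|x\|_{2,D}\|y\|_2$. As $x^*\in V_k$, the
  supremum of the left side over $y\in V_k$ with $\|y\|_2=1$ is $\|x^*\|_2$.
\end{proof}

The only estimate we need is the following.

\begin{lemma}\label{lem:growth}
  If $N\geq3$ and $O_F^+$ is not of Kac type, there is $\varepsilon>0$ such
  that $n_k\|Q_k\|/d_k\geq e^{\varepsilon k}$ for all $k\in\N_0$.
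\end{lemma}

\begin{proof}
  Take $\alpha\leq\beta$ as in \eqref{eq:dim} and write $\|Q_1\|=e^\gamma$. The
  hypotheses say that $\alpha>0$ and $\gamma>0$. The spectrum of $Q_1$ lies in
  $[e^{-\gamma},e^\gamma]$, so
  \[
    2\cosh\beta=\tfrac12\Tr(Q_1+Q_1^{-1})\leq N\cosh\gamma
    =2\cosh\alpha\cosh\gamma<2\cosh(\alpha+\gamma).
  \]
  Thus $\varepsilon=\alpha+\gamma-\beta$ is positive. Comparing the two sums in
  \eqref{eq:dim} termwise gives $n_k/d_k\geq e^{k(\alpha-\beta)}$, and
  $\|Q_k\|=e^{k\gamma}$ by \eqref{eq:norm}.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{BVY21}}]\label{thm}
  Let $N\geq3$ and $s\in\mathbb R$. Property $RD_{D(s)}^0$ holds for
  $\widehat{O_F^+}$ exactly when $O_F^+$ is of Kac type. Consequently
  $RD_{D(s)}$ fails whenever $O_F^+$ is not of Kac type.
\end{theorem}

\begin{proof}
  In the Kac case $D(s)=1$ and $h$ is a trace. Then
  $\|x^*\|_2=\|x\|_{2,D(s)}$, and Lemma~\ref{lem:adjoint} applies with $P=1$.

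  Otherwise, consider a coefficient $x=u^k_{ij}$. It is a multiple of
  $\Four(e_je_i^*)$, so
  $\|x\|_{2,D(s)}^2=(d_k/n_k)^{|s|}q_i^s\,\|x\|_2^2$. By \eqref{eq:schur},
  \[
    \frac{\|x^*\|_2^2}{\|x\|_{2,D(s)}^2}
    =\Bigl(\frac{n_k}{d_k}\Bigr)^{|s|}q_i^{1-s}q_j .
  \]
  By \eqref{eq:norm} we can choose $i$ and $j$ with
  $q_i^{1-s}=\|Q_k\|^{|1-s|}$ and $q_j=\|Q_k\|$. Put $m=1+|1-s|$. Since
  $m\geq\max(1,|s|)$ and $n_k\leq d_k$, Lemma~\ref{lem:growth} gives
  \[
    \frac{\|x^*\|_2^2}{\|x\|_{2,D(s)}^2}
    =\Bigl(\frac{n_k}{d_k}\Bigr)^{|s|}\|Q_k\|^m
    \geq\Bigl(\frac{n_k\|Q_k\|}{d_k}\Bigr)^m\geq e^{\varepsilon k}.
  \]
  No polynomial dominates $e^{\varepsilon k}$, so by Lemma~\ref{lem:adjoint}
  both $RD_{D(s)}^0$ and $RD_{D(s)}$ fail.
\end{proof}

\begin{remark}
  The definition in \cite{BVZ15} allows an arbitrary length function $l$ on the
  irreducible representations, with a power of $1+l(k)$ in place of $P(k)$.
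  Subadditivity gives $l(k)\leq k\,l(1)$, so the theorem rules out all of these
  lengths.
\end{remark}

\begin{remark}
  The two hypotheses enter through the single term
  \[
    \cosh(\alpha+\gamma)-\cosh\alpha\cosh\gamma=\sinh\alpha\sinh\gamma .
  \]
  Its first factor vanishes exactly when $N=2$, which is the amenable case
  \cite{Ba97}. Its second factor vanishes exactly in the Kac case. In both
  situations $\beta=\alpha+\gamma$, and $RD_{D(1)}$ does hold, by \cite{BVZ15}
  and \cite{Ve07} respectively.
\end{remark}

\end{document}
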